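\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\gD}{\mathfrak D}
\newcommand{\Fp}{\mathbb F_p}
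\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fr}{^{(1)}}
\newcommand{\Ldet}{L_{\det}}
\newcommand{\Ci}{\mathsf C^{-1}}
\newcommand{\Yet}{Y^{\mathrm{et}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[Quantum geometric Langlands by residues]
{Quantum geometric Langlands correspondence in positive characteristic:
a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Travkin's theorem on twisted crystalline
$\D$-modules on the stack of rank~$N$ bundles on a curve: for
$c\notin\Fp$, the derived categories with twisting parameters $c$ and $-1/c$
are equivalent over the locus of smooth spectral curves. The kernel is a
Deligne pairing with a connection, and the identity it has to satisfy follows
from the residue theorem. The argument works for every odd~$p$.
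\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $>1$ over an
algebraically closed field~$k$. Let $\Bun$ be the stack of vector bundles of
rank~$N$ on~$C$, and $\Ldet$ the line bundle $E\mapsto\det R\Gamma(C,E)$ on it.
The quantum geometric Langlands conjecture of Feigin and Stoyanovsky
\cite{St} relates $\D$-modules on $\Bun$ twisted by $\Ldet^c$ to those twisted
by $\Ldet^{-1/c}$, up to a critical shift which can be ignored in odd
characteristic. In characteristic~$p$, Bezrukavnikov and Braverman \cite{BB}
proved the non-quantum correspondence over the locus of smooth spectral
curves. Travkin \cite{T} proved the quantum one over the same locus, for
$c\notin\Fp$ and for $p$ large with respect to $N$ and the genus.

The purpose of this paper is to simplify the proof of Travkin's theorem. Its
core is an identity between one-forms modulo exact forms. In \cite{T} this
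identity is reached indirectly. The proof uses quantum Hecke functors, the
symplectic geometry of twisted sheaves on a surface, a Liouville vector field,
a bound on its pole along the Higgs locus, and a transversality lemma, which
is the source of the condition on~$p$. A duality theory for gerbes on torsors
then turns the identity into an equivalence.

We need none of these tools. We write both sides of the identity as sums over
divisors on a curve and compare them by the residue theorem. The equivalence
then follows because the kernel is bimultiplicative.

\subsection{Twisted $\D$-modules on $\Bun$ in characteristic $p$}
From now on $\operatorname{char}k=p>2$ and $c\in k\setminus\Fp$. We write
$\omega$ for the canonical bundle of~$C$ and $X\fr$ for the Frobenius twist
of~$X$. Let $\Loc$ be the stack of rank~$N$ bundles with connection on~$C$.
The characteristic polynomial of the $p$-curvature defines a map $\chi$ from
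$\Loc$ to the Hitchin base of~$C\fr$. Let $B$ be the open subset of that base
over which the spectral curve is smooth, let $\Sigma\subset T^*C\fr\times B$
be the spectral curve, and put $\Loc^\circ=\chi^{-1}(B)$. Then
$\Loc^\circ\to B$ is a torsor under the Picard stack $P=\Pic(\Sigma/B)$. The
group $\Gm$ acts on~$B$ by dilating spectral curves.

The twisted cotangent bundle of $\Bun$ attached to $\Ldet$ is identified with
$\Loc$; this is recalled, with a proof, in Appendix~\ref{appx}. Crystalline
differential operators twisted by $\Ldet^c$ therefore define an Azumaya
algebra $\D_c$ on $(\Loc^\circ)\fr$, in the sense explained in~\S\ref{ss:tdo}.

\subsection{Main result}
Put
\[
 Z=\{(E_1,E_2)\in\Loc^\circ\times\Loc^\circ:\ \chi(E_2)=c\cdot\chi(E_1)\}.
\]
Thus $Z\fr$ is the part of $(\Loc^\circ)\fr\times(\Loc^\circ)\fr$ lying over
the graph of the dilation of $B\fr$ by~$c^p$, as in \cite[\S5.1]{T}. It is a
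fiber product over $B\fr$ of two $P\fr$-torsors. The following is
\cite[Theorem~1.1]{T}, with the condition on~$p$ weakened to $p>2$.

\begin{thm}\label{main}
There is a splitting $\cQ$ of
$\D_c\boxtimes\D_{-1/c}^{\mathrm{op}}\sim\D_c\boxtimes\D_{1/c}$ on $Z\fr$ with
the following properties.
\begin{enumerate}
\item The functor with kernel $\cQ$ is an equivalence between the bounded
derived categories of $\D_{-1/c}$-modules and of $\D_c$-modules.
\item Suppose the two torsors are trivialized over an \'etale $B\fr$-scheme.
Then, \'etale locally on that scheme, $\D_c$ and $\D_{-1/c}$ have splittings
which identify this functor with the Fourier--Mukai transform on~$P\fr$.
\end{enumerate}
\end{thm}

\subsection{The kernel}
A line bundle with a connection, flat or not, has an \emph{extended
curvature} $\kappa$, which is a one-form modulo exact forms. Let $\theta$ be
the extended curvature of the tautological connection on the pullback of
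$\Ldet$ to $\Loc^\circ$. Splittings of $\D_c$ correspond to line bundles with
connection of extended curvature~$c\,\theta$.

A point of $Z$ is a pair of line bundles with connection $M_1,M_2$ on the
curve $Y=\Sigma\times_{C\fr}C$. Their $p$-curvatures are $y$ and $cy$, where
$y$ is the tautological form. We take for $\cQ$ the Deligne pairing
$\pair{M_1,M_2}$ with a natural connection. The identity to be proved is
\[
 \kappa\pair{M_1,M_2}=c\,\theta(M_1)+c^{-1}\theta(M_2).
\]

\subsection{The residue computation}
Choose sections $v_i$ of $M_i$ and put $\alpha_i=\nabla v_i/v_i$. Each term of
the identity is a sum over the zeros of $v_1$ and~$v_2$. In the combination
$c\alpha_1-\alpha_2$ the two $p$-curvatures cancel. Consequently this
combination is exact along the curve, up to a form whose derivatives in the
direction of the parameters vanish. We compute the difference of the two sides
of the identity twice, once with a global primitive and once with local
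primitives. The sum of the two results is exact. Since $p\ne2$, the identity
follows.

\subsection{Related research}
Extended curvature, the description of splittings in Lemma~\ref{lem:split},
and the idea of looking for the kernel among line bundles with connection are
due to Travkin. His kernel is the polarization of~$\Ldet$, and our identity is
equivalent to his additivity formula (Remark~\ref{rem:add}). We reprove what
we need from \cite{T}. The last remark of \cite[\S5.6]{T} outlines a route to
all odd~$p$ through the affine Grassmannian; that route keeps the Liouville
field and the transversality argument.

Connections on Deligne pairings for families of smooth complex curves were
constructed by Freixas i Montplet and Wentworth \cite{FW}. Our formula
for~$\theta$ is an analog of separation of variables for Hitchin systems
\cite{GNR} and of Tyurin coordinates for connections (see \cite{BH}). The
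relation between $\Ldet$, connections and kernels on $C\times C$, used in the
appendix, is classical in characteristic zero \cite{BS,Fa,BZB}.

\section{Twisted differential operators in positive characteristic}

\subsection{Extended curvature}
Let $S$ be a smooth $k$-scheme and $\cF_S=\Omega^1_S/d\cO_S$. We use the
following classical facts \cite[\S\S5,\,7]{K1}, \cite[\S7]{K2}. The sheaf
$\cF_S$ is locally free over $\cO_{S\fr}$ and commutes with \'etale base
change. The inverse Cartier operator $\Ci\colon\Omega^1_{S\fr}\to\cF_S$ is a
$k$-linear isomorphism onto the classes of closed forms. If $\eta$ is closed,
the $p$-curvature of $d+\eta$ is $\eta\fr-\mathsf C(\eta)$.

For any one-form $\eta$ put $\kappa(\eta)=\Ci(\eta\fr)-\eta\in\cF_S$.
Explicitly,
\begin{equation}\label{eq:kappa}
 \kappa(a\,dt)=(a^pt^{p-1}-a)\,dt .
\end{equation}
The map $\kappa$ is additive, commutes with pullbacks and kills the forms
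$d\log h$. By the facts above,
\begin{equation}\label{eq:flat}
 \kappa(\eta)=\Ci(\nu)\quad\Longleftrightarrow\quad
 d+\eta\text{ is flat with $p$-curvature }\nu .
\end{equation}

If $L$ is a line bundle with connection, then $\kappa(\nabla e/e)$ does not
depend on the local generator~$e$. This section $\kappa(L)$ of $\cF_S$ is the
\emph{extended curvature} of~$L$. For a section $\phi$ of $\cF_S$, let
$\gD(\phi)$ be the \'etale stack of line bundles with connection such that
$\kappa(L)=\phi$. By \eqref{eq:flat} and Cartier descent, Frobenius pullback
identifies line bundles on $S\fr$ with objects of~$\gD(0)$. Hence $\gD(\phi)$
is a $\Gm$-gerbe on $S\fr$ as soon as it is locally nonempty. Tensor product
identifies the product of the gerbes $\gD(\phi)$ and $\gD(\phi')$ with
$\gD(\phi+\phi')$. All of this extends to smooth algebraic stacks by descent.

\subsection{The Azumaya algebra and its splittings}\label{ss:tdo}
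Let $L$ be a line bundle on a smooth scheme~$X$, and $\tilde T^*_LX$ the affine
bundle whose sections are the connections on~$L$. A local generator $e$ of $L$
identifies $\tilde T^*_LX$ with $T^*X$ by $\nabla\mapsto\eta=\nabla e/e$. It
also identifies the twisted algebra $\D_{X,L^c}$ with the algebra $\D_X$ of
crystalline differential operators. Let $\xi_e\in\D_{X,L^c}$ be the element
corresponding to a vector field~$\xi$. Replacing $e$ by $he$ replaces $\eta$
by $\eta+d\log h$ and $\xi_e$ by $\xi_e-c\,\xi(h)/h$.

By \cite[Theorem~2.2.3]{BMR}, $\D_X$ is an Azumaya algebra of rank
$p^{2\dim X}$ on $T^*X\fr$, and its center acts on modules through the
$p$-curvature. So $e$ identifies a central character of $\D_{X,L^c}$ with a
point $z_e\in T^*X\fr$. Replacing $e$ by $he$ adds to $z_e$ the $p$-curvature
of $d-c\,d\log h$, which is $(c-c^p)\,d\log h\fr$. The equation
\begin{equation}\label{eq:center}
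 z_e=(c-c^p)\,\eta\fr
\end{equation}
is therefore independent of~$e$. It makes $\D_{X,L^c}$ an Azumaya algebra
$\tilde\D_{X,L^c}$ on $(\tilde T^*_LX)\fr$.

For a map $g\colon S\to X$ of smooth schemes, the bimodule $g^*\D_{X,L^c}$ is a
Morita equivalence between the pullbacks of $\tilde\D_{X,L^c}$ and
$\tilde\D_{S,g^*L^c}$ to $(S\times_X\tilde T^*_LX)\fr$. This assertion is local
on~$X$, so it reduces to the untwisted case \cite[Proposition~3.7]{BB}. These
equivalences are compatible with composition. If $X$ is a smooth algebraic
stack, they glue the gerbes of splittings on its smooth charts to a gerbe on
$(\tilde T^*_LX)\fr$. As in \cite[\S\S2.5,\,5.1]{T}, splittings of
$\tilde\D_{X,L^c}$ and modules over it then mean trivializations of this gerbe
and quasi-coherent sheaves twisted by it.

\begin{lem}\label{lem:split}
Let $S$ be a smooth algebraic stack with a map to $\tilde T^*_LX$, and let
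$L_S$ be the pullback of~$L$ with the induced connection. The gerbe of
splittings of $\tilde\D_{X,L^c}$ over $S\fr$ is canonically
$\gD(c\,\kappa(L_S))$.
\end{lem}

\begin{proof}
The construction below commutes with pullback in~$S$, so by descent we may
assume that $S$ and $X$ are schemes. The Morita equivalence above reduces us
to the case where $S=X$ and the map is a connection on~$L$, with local
forms~$\eta$. A splitting is then a $\D_{X,L^c}$-module with central character
\eqref{eq:center} which is locally free of rank $p^{\dim X}$ over~$X\fr$, that
is, invertible over~$\cO_X$.

The operators $\xi_e+c\,\eta(\xi)$ do not depend on~$e$, and they define a
connection on such a module. Conversely, a line bundle with connection,
locally $d+\beta$, arises in this way exactly when $d+\beta-c\eta$ is flat with
$p$-curvature $(c-c^p)\eta\fr$. By \eqref{eq:flat} this means
\[
 \kappa(\beta)-c^p\,\Ci(\eta\fr)+c\eta=(c-c^p)\,\Ci(\eta\fr),
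\]
that is, $\kappa(\beta)=c\,\kappa(\eta)$.
\end{proof}

In particular $\D_{-1/c}^{\mathrm{op}}\sim\D_{1/c}$.

\section{Spectral curves and the Deligne pairing}

In this section $S$ is a smooth connected $k$-scheme with a map to~$B$, and $K$
is a separable closure of its function field. All constructions also make
sense over $\Spec K$.

\subsection{The $p$-Hitchin fibration}\label{ss:hitchin}
Put $Y=\Sigma_S\times_{C\fr}C$, with the finite flat projections
\[
 F\colon Y\to\Sigma_S,\qquad \pi\colon Y\to C\times S
\]
of degrees $p$ and~$N$. By a \emph{coordinate} we mean an \'etale function $t$
on an open subset of~$C$; in particular it is defined over~$k$. Let $y$ be the
fiber coordinate on $T^*C\fr$ given by $dt\fr$. Over the domain of~$t$, both
$\Sigma_S$ and $Y$ are given by an equation $f(y)=0$, where $f$ is monic of
degree~$N$ and its coefficients are functions on $C\fr\times S$. We have
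\begin{equation}\label{eq:decomp}
 \cO_Y=\bigoplus_{j=0}^{p-1}t^j\,\cO_{\Sigma_S},\qquad
 \pi_*\cO_Y=\bigoplus_{j=0}^{N-1}\omega^{-pj}\boxtimes\cO_S .
\end{equation}
The first decomposition holds over the domain of~$t$. The second is global,
and $y^j$ generates its $j$th summand. Let
$d_Y\colon\cO_Y\to\Omega^1_{Y/\Sigma_S}=\pi^*\omega$ be the relative
differential, and write $d_Yg=\partial g\,dt$. Primes denote derivatives of
polynomials with respect to~$y$.

Let $\Yet=\{f'(y)\ne0\}$ be the \'etale locus of~$\pi$. It is dense in every
fiber of $Y\to S$. Indeed, a smooth spectral curve has $h^0(\cO)=1$, so it is
irreducible. If it were inseparable over $C\fr$, it would be everywhere
tangent to the fibers of $T^*C\fr$. Its normal bundle would then be the
pullback of $\omega_{C\fr}^{-1}$, whereas it is the pullback of
$\omega_{C\fr}^{N}$. So the geometric fibers of $Y$ are irreducible and
generically reduced curves on a smooth surface, and hence are integral.

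A \emph{connection} on a line bundle $M$ on~$Y$ will mean a map
$\nabla\colon M\to M\otimes\pi^*\omega$ satisfying the Leibniz rule for~$d_Y$.
We say that $M$ has \emph{type} $\lambda\in k$ if $\nabla_\partial^p=\lambda y$.
For a local generator $v$ with $\nabla v/v=a\,dt$, this reads
\begin{equation}\label{eq:type}
 a^p+\partial^{p-1}a=\lambda y .
\end{equation}
If $A$ is a line bundle on $\Sigma_S$, then $F^*A$ has a connection of type~$0$
for which the sections of $A$ are horizontal.

By \cite[\S4]{BB} (see also \cite[\S3]{Gr}), lifts of $S\to B$ to $\Loc^\circ$
are the same as splittings of the Azumaya algebra $\tilde\D_C$ on~$\Sigma_S$,
and they exist \'etale locally on~$S$. A splitting module is locally a direct
summand of $\tilde\D_C|_{\Sigma_S}$, so it is locally free over~$\cO_Y$,
necessarily of rank one. Thus splittings are the line bundles of type~$1$.
Dilating by $\lambda\in k^\times$, we obtain the following description.
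\emph{The functor $M\mapsto\pi_*M$ identifies line bundles of type $\lambda$
with lifts to $\Loc^\circ$ of the composition $S\to B\xrightarrow{\lambda}B$.
The torsor structure is $M\mapsto M\otimes F^*A$.}

\subsection{Residues}
On $\Yet$ the decomposition of $\Omega^1_{C\times S}$ splits the absolute
differential as
\[
 d=d_Y+\delta,\qquad \delta g\in\cO_Y\otimes\Omega^1_S .
\]
The derivation $\delta$ kills $k(C)$ and commutes with~$\partial$. We extend it
to relative forms by $\delta(g\,dt)=\delta g\,dt$, which is independent of the
coordinate. Forms on $S$ are treated as coefficients. Thus the residue of a
relative form with such coefficients is a one-form on~$S$, and no signs are
involved. For residues over an arbitrary field, see \cite{Ta}.

If $x$ is a $K$-point of $\Yet$ and $t$ is a coordinate at $\pi(x)$, we put
$t_x=t(x)\in K$. The completed local ring of $Y_K$ at~$x$ is $K[[t-t_x]]$, and
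$\delta(t-t_x)=-dt_x$.

\begin{lem}\label{lem:res}
Let $\phi$ be a rational relative one-form on $Y_K$.
\begin{enumerate}
\item For a $K$-point $x$ of $\Yet$ we have $d\Res_x\phi=\Res_x\delta\phi$.
\item If $\phi$ lies locally in $f'(y)^{-1}\cO_Y\,dt$ outside a finite set of
closed points $I\subset\Yet_K$, then $\sum_{x\in I}\Res_x\phi=0$.
\item If $g\in\cO_Y$ and $\alpha\in\pi^*\omega$ are regular outside such a
set~$I$, then $\sum_{x\in I}\Res_x(\delta g\,\alpha)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
On $K((t-t_x))$ the operator $\delta$ is the coefficientwise differential minus
$dt_x\,\partial$. Derivatives have no residue, which gives~(1). By Euler's
formula, the trace along $\pi$ maps $f'(y)^{-1}\cO_Y$ to regular functions,
also after completion at a point of~$C_K$. Hence only the points of $I$
contribute to the residues of the trace of~$\phi$, and (2) is the residue
theorem on~$C_K$. Applying $\delta$ to the equation $f(y)=0$ shows that
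$f'(y)\,\delta y$ is regular. So $f'(y)\,\delta g$ is regular wherever $g$ is,
and (3) follows from~(2).
\end{proof}

\subsection{A connection on the Deligne pairing}\label{ss:deligne}
Let $M_1,M_2$ be line bundles on~$Y$. Call a pair of rational sections
$v_1,v_2$ \emph{admissible} if the supports of their divisors $D_1,D_2$ are
disjoint, finite over~$S$, and contained in~$\Yet$. Such pairs exist locally
on~$S$, and locally any two are linked by changing one section at a time. The
Deligne pairing $\pair{M_1,M_2}$ is a line bundle on~$S$ with local generators
$\pair{v_1,v_2}$ and relations
\[
 \pair{hv_1,v_2}=\Nm_{D_2/S}(h)\,\pair{v_1,v_2},\qquad
 \pair{v_1,hv_2}=\Nm_{D_1/S}(h)\,\pair{v_1,v_2}.
\]
It is bimultiplicative and commutes with base change \cite{De,El}.

Let $D$ be a divisor as above, with equation $g$ near its support, and let
$\alpha$ be a relative one-form regular there. Put
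\[
 \alpha(D)=-\Res_D(\alpha\,\delta g/g)\in\Omega^1_S .
\]
This is independent of $g$ and additive in~$D$. For effective $D$ it is a
Grothendieck residue symbol, so it is regular on~$S$ and commutes with base
change \cite[III.9]{Ha}. If $D$ is a section $x$ and $\alpha=a\,dt$, then
$\alpha(x)=a(x)\,dt_x$.

\begin{lem}\label{lem:deligne}
Suppose $M_1$ and $M_2$ have connections, and put $\alpha_i=\nabla v_i/v_i$.
The formula
\begin{equation}\label{eq:deligne}
 \nabla\pair{v_1,v_2}=\bigl(\alpha_1(D_2)+\alpha_2(D_1)\bigr)\,\pair{v_1,v_2}
\end{equation}
defines a connection on $\pair{M_1,M_2}$, which is bimultiplicative and
commutes with base change. For line bundles $A_1,A_2$ on $\Sigma_S$ there is a
natural horizontal isomorphism
\[
 \pair{F^*A_1,F^*A_2}\cong\pair{A_1,A_2}^{\otimes p},
\]
where the right side carries the connection for which $p$th powers are
horizontal.
\end{lem}

\begin{proof}
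By symmetry it is enough to replace $v_1$ by $hv_1$. Let $g$ be an equation
of~$D_2$. Since $\alpha_2-d_Yg/g$ is regular near~$D_2$,
Lemma~\ref{lem:res}(3) gives
\[
 \alpha_2(\dv h)=\Res_{D_2}\Bigl(\alpha_2\,\frac{\delta h}h\Bigr)
 =\Res_{D_2}\Bigl(\frac{d_Yg}g\,\frac{\delta h}h\Bigr).
\]
So the form in \eqref{eq:deligne} changes by the left side of
\[
 \Res_{D_2}\Bigl(\frac{d_Yg}g\,\frac{\delta h}h
 -\frac{d_Yh}h\,\frac{\delta g}g\Bigr)=d\log\Nm_{D_2/S}(h),
\]
and we have to check this equality. We may assume $D_2$ effective. If it is a
section, take $g=t-t_x$; the equality is then the chain rule. Hence it holds
whenever $D_2$ is generically \'etale over a smooth base. In general, $D_2$ is
a pullback of the universal divisor over a relative symmetric power of the
open subset of $\Yet$ where $h$ is invertible. That symmetric power is smooth
and the universal divisor is generically \'etale over it. So the connection is
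well defined.

Bimultiplicativity and base change are clear from \eqref{eq:deligne}. The last
isomorphism is $\pair{F^*u_1,F^*u_2}\mapsto\pair{u_1,u_2}^{\otimes p}$. It
respects the relations because $F$ has degree~$p$. It is horizontal because
$\alpha_1=\alpha_2=0$ for these sections.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Plan of the argument}
Let $M$ be a line bundle of nonzero type on~$Y$. By Appendix~\ref{appx}, the
connection on $\pi_*M$ induces a connection on the line bundle
$\det R\Gamma(C,\pi_*M\otimes\omega^{(1-p)/2})$ over~$S$. Denote its extended
curvature by $\theta(M)\in\Gamma(S,\cF_S)$.

\begin{prop}\label{key}
If $M_1,M_2$ have types $c_1,c_2\in k^\times$, then
\[
 c_1c_2\,\kappa\pair{M_1,M_2}=c_2^2\,\theta(M_1)+c_1^2\,\theta(M_2).
\]
\end{prop}

We deduce the theorem from this in \S\ref{ss:poincare}. In \S\ref{ss:theta} we
find a formula for $\theta(M)$, and in \S\ref{ss:key} we prove the
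proposition.

\subsection{The Poincar\'e bundle}\label{ss:poincare}
The Poincar\'e bundle on $P\times_BP$ is $\cP=\pair{A_1,A_2}$, where $A_1,A_2$
are the two universal line bundles. We use the following form of Mukai's
theorem \cite{Mu}; see \cite[\S2]{BB}, \cite{Gr} and \cite[Appendix~A]{CZ}.
For the Picard stack of a family of smooth connected projective curves, the
Fourier--Mukai transform $R\pr_{1*}(\cP\otimes\pr_2^*(-))$ is an
autoequivalence of the bounded derived category of quasi-coherent sheaves.
Here and below, pushforward means the direct sum of the pushforwards from the
components of fixed degree.

The stack $Z$ is smooth. By \S\ref{ss:hitchin} it classifies a point of $B$
together with line bundles $M_1,M_2$ of types $1$ and~$c$. Put
\[
 \cQ=\pair{M_1,M_2}.
\]
Proposition~\ref{key} gives
\begin{equation}\label{eq:Q}
 \kappa(\cQ)=c\,\theta(M_1)+c^{-1}\theta(M_2).
\end{equation}
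By Lemma~\ref{lem:split}, $\cQ$ is a splitting of $\D_c\boxtimes\D_{1/c}$
on~$Z\fr$. It defines a functor
$\Phi=R\pr_{1*}(\cQ\otimes_{\D_{-1/c}}\pr_2^*(-))$ from $\D_{-1/c}$-modules to
$\D_c$-modules.

Since $k$ is perfect, trivializations as in part~(2) of the theorem are
Frobenius twists of line bundles $M_1^0,M_2^0$ of types $1$ and $c$ over an
\'etale $B$-scheme~$U$. Write $M_i=M_i^0\otimes F^*A_i$. By
Lemma~\ref{lem:split}, $\gD(c^{-1}\theta(M_2^0))$ is a gerbe. So after
replacing $U$ by an \'etale cover we can choose a line bundle with connection
$H$ on~$U$ such that $\kappa(H)=c^{-1}\theta(M_2^0)$. Define line bundles with
connection on the two factors of $Z\times_BU$ by
\[
 \cS_1=\pair{M_1,M_2^0}\otimes H^{-1},\qquad
 \cS_2=\pair{M_1^0,M_2}\otimes\pair{M_1^0,M_2^0}^{-1}\otimes H .
\]
By \eqref{eq:Q} we have $\kappa(\cS_1)=c\,\theta(M_1)$ and
$\kappa(\cS_2)=c^{-1}\theta(M_2)$. Thus $\cS_1$ splits $\D_c$ and $\cS_2^{-1}$
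splits~$\D_{-1/c}$. Lemma~\ref{lem:deligne} gives horizontal isomorphisms
\[
 \cQ\otimes\cS_1^{-1}\otimes\cS_2^{-1}\cong\pair{F^*A_1,F^*A_2}
 \cong\cP^{\otimes p}.
\]
The right side is the Frobenius pullback of~$\cP\fr$. So these splittings
identify $\Phi$ with the Fourier--Mukai transform on~$P\fr$, which proves~(2).

The functor $\Phi$ commutes with \'etale base change on~$B\fr$, and we have
just seen that it is locally an equivalence. Derived $\infty$-categories of
twisted sheaves satisfy \'etale descent, and boundedness can be tested locally
because $B$ is quasi-compact. This proves~(1).\qed

\subsection{A formula for $\theta$}\label{ss:theta}
To prove Proposition~\ref{key} we may replace $S$ by $\Spec K$, since $\cF_S$
embeds in $\Omega^1_K/dK$. We work over $K$ for the rest of this section, and
write $\equiv$ for equality modulo~$dK$.

\begin{lem}\label{lem:theta}
Let $v$ be a section of $M$ whose divisor $D$ is a sum of distinct $K$-points
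of~$\Yet$, and let $t$ be a coordinate near $\pi(D)$. For $x\in D$ write
\[
 \frac{\nabla v}v=\Bigl(\frac1{t-t_x}+a^x\Bigr)dt,\qquad a^x\in K[[t-t_x]].
\]
Then $\theta(M)=\sum_{x\in D}\kappa\bigl(a^x(x)\,dt_x\bigr)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:app}(2), we may compute $\theta(M)$ from
$E=\pi_*M\otimes\omega^m$ for any integer $m$ congruent to $(1-p)/2$
modulo~$p$. Multiplication by $v$ embeds $E_0=\pi_*\cO_Y\otimes\omega^m$
in~$E$. Take $m$ so large that $E_0$, and hence~$E$, is positive in the sense
of~\S\ref{ss:iota}.

By \eqref{eq:decomp}, $E_0$ is defined over~$k$. Let $\delta_0$ be the
resulting connection on $E_0$ in the direction of~$K$. If $\omega^m$ is
trivialized by $dt^m$, sections of $E_0$ are polynomials in $y$ of degree
$<N$, and $\delta_0$ applies $\delta$ to their coefficients. We use the same
symbol for this operation on polynomials of any degree.

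For $x\in D$ let $y_x\in K[[t-t_x]]$ be the root of $f$ corresponding to~$x$,
and put
\[
 \epsilon_x(y)=\frac{f(y)}{(y-y_x)f'(y_x)},\qquad
 e_x=\frac{\epsilon_x}{t-t_x},\qquad e_x^\vee(s)=(t-t_x)\,s(y_x).
\]
The idempotent $\epsilon_x$ splits the completion of $E$ at $\pi(x)$ into two
summands stable under~$\nabla$. One of them is generated by~$e_x$, and
$e_x^\vee$ is the projection to it. We have $\nabla e_x=a^xe_x\,dt$.

The $e_x$ form a basis of $E/E_0$. Lift them to $w_x\in H^0(E)$, and complete
the $w_x$ to a basis of $H^0(E)$ by a basis of $H^0(E_0)$ defined over~$k$. The
functional dual to $w_x$ is the value of $e_x^\vee$ at~$\pi(x)$.

Choose $o\in C(k)$ outside $\pi(D)$ and a kernel $G$ as in
Proposition~\ref{prop:app}(1). Put $G_x=e_x^\vee\,G(\pi(x),\cdot\,)$. This is a
section of $E^\vee\otimes\omega$ with poles only at $o$ and $\pi(x)$. Near
$\pi(x)$, by \eqref{eq:kernel},
\[
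 G_x=\Bigl(\frac1{t-t_x}+a^x(x)\Bigr)e_x^\vee\,dt+O(t-t_x).
\]
Away from $\pi(x)$ the section $w_x$ lies in~$E_0$, so $\delta_0w_x$ is regular
there. At $\pi(x)$ the difference $w_x-e_x$ lies in~$E_0$. Hence
$\delta_0w_x$ has at most a simple pole as a section of~$E$, and
\[
 e_x^\vee(\delta_0w_x)=\frac{dt_x}{t-t_x}+\gamma_x+O(t-t_x),\qquad
 \gamma_x=(\delta_0\epsilon_x)(y_x).
\]
The remaining basis vectors are killed by~$\delta_0$. By
Proposition~\ref{prop:app}(1) and the residue theorem on~$C_K$, the connection
form of $\det H^0(E)$ in our basis is
\begin{equation}\label{eq:eta}
 -\sum_{x\in D}\Res_oG_x(\delta_0w_x)
 =\sum_{x\in D}\Res_{\pi(x)}G_x(\delta_0w_x)
 =\sum_{x\in D}\bigl(a^x(x)\,dt_x+\gamma_x(x)\bigr).
\end{equation}

It remains to show that $\kappa$ kills $\sum\gamma_x(x)$. Applying $\delta$ to
$\epsilon_x(y_x)=1$ gives
\[
 2\gamma_x=-\frac{f''(y_x)}{f'(y_x)}\,\delta y_x
 =h-\delta\log f'(y_x),\qquad\text{where }h=\frac{(\delta_0f')(y)}{f'(y)} .
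\]
A change of coordinate multiplies the numerator and the denominator of $h$ by
the same element of~$k(C)$. So $h$ is globally defined, and
Lemma~\ref{lem:res}(2) applies to $h\,\nabla v/v$ with $I=D$. It gives
$\sum_{x\in D}h(x)=0$. Also $d_Yf'(y)=0$, because $f'(y)$ is a function
on~$\Sigma_K$. Therefore
\[
 2\sum_{x\in D}\gamma_x(x)=-d\log\prod_{x\in D}f'(y)|_x .
\]
This form is killed by~$\kappa$. Since $\kappa$ is additive and $p\ne2$, the
lemma follows from \eqref{eq:eta}.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}\label{ss:key}
Tensoring $M_i$ with $\pi^*\omega^p$, which has type~$0$, changes neither side
of the identity. For $\theta$ this is Proposition~\ref{prop:app}(2). For the
pairing, let $\sigma$ be a rational section of $\omega$ over~$k$ whose divisor
avoids the branch points of~$\pi$. Then the form \eqref{eq:deligne} vanishes
whenever one of the two sections is~$\sigma^p$. So we may assume that $M_1$
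and $M_2$ are very ample.

Choose $t\in k(C)$ with $dt\ne0$ which is a coordinate at all branch points
of~$\pi$. Let $I_0\subset Y$ be the preimage of the finite set where $t$ is
not a coordinate. By Bertini's theorem, there are sections $v_i$ of $M_i$ whose
divisors $D_i$ are \'etale over~$K$, lie in~$\Yet$, and are disjoint from each
other and from~$I_0$. As $K$ is separably closed, the set
$I=I_0\cup D_1\cup D_2$ consists of $K$-points of~$\Yet$.

Let $\alpha_i=\nabla v_i/v_i=a_i\,dt$. Put
$\alpha_i^x=\alpha_i-dt/(t-t_x)$ for $x\in D_i$, and $\alpha_i^x=\alpha_i$ for
the other $x\in I$. Thus $\alpha_i^x$ is the connection form of $M_i$ in a
generator at~$x$. Set
\[
 \alpha=c_2\alpha_1-c_1\alpha_2,\qquad \alpha^x=c_2\alpha_1^x-c_1\alpha_2^x .
\]
Then $\alpha=\alpha^x$ for $x\in I_0$, while
\begin{equation}\label{eq:polar}
 \alpha-\alpha^x=\frac{n_x\,dt}{t-t_x},\qquad
 n_x=\begin{cases}c_2,&x\in D_1,\\-c_1,&x\in D_2.\end{cases}
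\end{equation}

\subsubsection*{Primitives}
Put $\zeta=(c_2a_1^p-c_1a_2^p)\,t^{p-1}dt$. Since $\partial^{p-1}t^{p-1}=-1$,
equation \eqref{eq:type} gives
\[
 \partial^{p-1}\bigl((\zeta-\alpha)/dt\bigr)=-c_2\cdot c_1y+c_1\cdot c_2y=0 .
\]
By \eqref{eq:decomp}, the kernel of $\partial^{p-1}$ on $\cO(Y\setminus I)$ is
the image of~$\partial$. So $\zeta-\alpha=d_Yb$ for a function $b$ regular
outside~$I$.

The same construction applied to $\alpha_1^x,\alpha_2^x$ gives $\zeta^x$ and
$b^x$, both regular at~$x$. Here we use the coordinate $t$ if
$x\in D_1\cup D_2$, and any coordinate at $\pi(x)$ if $x\in I_0$. As $\delta$
kills $p$th powers and coordinates, we have
\begin{equation}\label{eq:prim}
 \alpha=\zeta-d_Yb,\qquad \alpha^x=\zeta^x-d_Yb^x,\qquad
 \delta\zeta=\delta\zeta^x=0 .
\end{equation}

\subsubsection*{Two expressions for the difference}
Let
\[
 \Xi=c_2^2\,\theta(M_1)+c_1^2\,\theta(M_2)-c_1c_2\,\kappa\pair{M_1,M_2}.
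\]
Write $[g]_x$ for the constant term of the Laurent expansion of $g$ in
$t-t_x$. Lemma~\ref{lem:theta} and formulas \eqref{eq:deligne} and
\eqref{eq:kappa} give
\begin{equation}\label{eq:Xi}
 \Xi=\sum_{x\in D_1\cup D_2}
 n_x\bigl(c_2\,\kappa(\alpha_1^x(x))-c_1\,\kappa(\alpha_2^x(x))\bigr)
 \equiv\sum_{x\in D_1\cup D_2}n_x\,[\partial b^x]_x\,dt_x .
\end{equation}
In the last sum $b^x$ can be replaced by~$b$. Indeed, the difference
\[
 \partial b-\partial b^x
 =n_x\Bigl(\frac{t^{p-1}}{(t-t_x)^p}-\frac1{t-t_x}\Bigr)
\]
involves only negative powers of $t-t_x$.

For any rational function $g$, Lemma~\ref{lem:res}(1) applied to
$g\,dt/(t-t_x)$ gives
\[
 [\partial g]_x\,dt_x\equiv-\Res_x\frac{\delta g\,dt}{t-t_x}.
\]
We insert this into \eqref{eq:Xi}, first with $g=b^x$ and then with $g=b$, and
use \eqref{eq:polar}:
\begin{align*}
 \Xi&\equiv-\sum_{x\in I}\Res_x\bigl(\delta b^x\,(\alpha-\alpha^x)\bigr)
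   =-\sum_{x\in I}\Res_x(\delta b^x\,\alpha),\\
 \Xi&\equiv-\sum_{x\in I}\Res_x\bigl(\delta b\,(\alpha-\alpha^x)\bigr)
   =\sum_{x\in I}\Res_x(\delta b\,\alpha^x).
\end{align*}
The equality in the first line holds because $\delta b^x\,\alpha^x$ is regular
at~$x$. The one in the second line is Lemma~\ref{lem:res}(3).

\subsubsection*{Conclusion}
Add the two lines and substitute \eqref{eq:prim}:
\begin{align*}
 2\,\Xi&\equiv\sum_{x\in I}\Res_x\bigl(\delta b\,\zeta^x-\delta b^x\,\zeta
   +\delta b^x\,d_Yb-\delta b\,d_Yb^x\bigr)\\
 &=d\sum_{x\in I}\Res_x\bigl(b\,\zeta^x-b^x\zeta+b^x\,d_Yb\bigr).
\end{align*}
The last step uses Lemma~\ref{lem:res}(1), the vanishing of $\delta\zeta$ and
$\delta\zeta^x$, and the integration by parts
$\Res_x(b^x\,d_Y\delta b)=-\Res_x(\delta b\,d_Yb^x)$. Thus $2\,\Xi=0$ in
$\Omega^1_K/dK$. This proves Proposition~\ref{key}, and with it
Theorem~\ref{main}.\qed

\begin{rem}\label{rem:add}
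Suppose $c_1+c_2\ne0$. Lemma~\ref{lem:theta}, applied to $v_1\otimes v_2$,
shows that
$\theta(M_1\otimes M_2)=\theta(M_1)+\theta(M_2)+\kappa\pair{M_1,M_2}$. So
Proposition~\ref{key} can be rewritten as
\[
 \frac{\theta(M_1\otimes M_2)}{c_1+c_2}
 =\frac{\theta(M_1)}{c_1}+\frac{\theta(M_2)}{c_2}.
\]
This is the additivity formula of \cite[\S5.3]{T}.
\end{rem}

\appendix
\section{The twisted cotangent bundle to $\Bun$}\label{appx}

We construct the identification of $\tilde T^*_{\Ldet}\Bun$ with $\Loc$ that
enters the statement of Theorem~\ref{main}, in the explicit form used in
\S\ref{ss:theta}.

\subsection{Connections and kernels}
Let $E$ be a family of bundles on $C$ over a $k$-algebra~$R$, and put
$E^*=E^\vee\otimes\omega$. We omit base change to $R$ from the notation. An
\emph{$\omega^{1/2}$-connection} on~$E$ is a connection on
$E\otimes\omega^{(p-1)/2}$. In this way $\Loc$ is the stack of bundles with
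$\omega^{1/2}$-connection, and we map it to $\Bun$ by remembering~$E$.

Put $\cG_j=(E\boxtimes E^*)(j\Delta)$, where $\Delta\subset C\times C$ is the
diagonal. The residue identifies $\cG_1/\cG_0$ with $\mathcal End\,E$. The
$\omega^{1/2}$-connections on $E$ correspond to the sections of
$\cG_1/\cG_{-1}$ with residue~$\id_E$, as follows. Choose a frame $e$ of $E$
and a coordinate, written $u$ on the first factor and $t$ on the second. The
connection equal to $d+A\,dt$ in the frame $e\,dt^{(p-1)/2}$ corresponds to the
kernel
\begin{equation}\label{eq:kernel}
 G(u,t)=\Bigl(\frac1{t-u}+A(u)+O(t-u)\Bigr)dt .
\end{equation}
In both descriptions a change of frame acts on $A$ by a gauge transformation,
and passing to a new coordinate $z$ subtracts $\frac12\,d\log(dz/dt)$
from~$A\,dt$. So the correspondence is canonical.

\subsection{The identification}\label{ss:iota}
Call $E$ \emph{positive} if on each geometric fiber $H^1(E(-x))=0$ for all
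points~$x$. Then $E$ is globally generated, $H^1(E)=0$, and $W=H^0(E)$ is a
projective $R$-module with $\det W=\Ldet$.

\begin{prop}\label{prop:app}
There is an isomorphism $\iota\colon\Loc\to\tilde T^*_{\Ldet}\Bun$ over $\Bun$
with the following properties, for each $o\in C(k)$.
\begin{enumerate}
\item Let $E$ be positive, with an $\omega^{1/2}$-connection, and let $w_j$ be
a basis of~$W$. The connection is represented by a section $G$ of $\cG_1$ over
$C\times(C\setminus o)$. For a section $s$ of $E$ near~$o$, the formula
\[
 \rho(s)(u)=-\Res_{t=o}G(u,t)s(t)\qquad(u\ne o)
\]
defines an element of~$W$. Consider a first-order deformation of $(E,w_j)$.
Trivialize the deformation of $E$ near~$o$, so that the deformed sections
become $w_j+\varepsilon\dot w_j$. In the generator $\bigwedge_jw_j$
of~$\Ldet$, the connection form given by $\iota$ takes on this deformation the
value
\begin{equation}\label{eq:trace}
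 \sum_jw_j^\vee\bigl(\rho(\dot w_j)\bigr).
\end{equation}
\item Replacing $E$ by $E(p\cdot o)$, with the same connection outside~$o$,
tensors $\Ldet$ and its connection with $(\det E_o)^{\otimes p}$, on which
$p$th powers are horizontal. In particular the extended curvature does not
change.
\end{enumerate}
\end{prop}

\begin{proof}
First let $E$ be positive, and put $\cR=\ker(W\otimes\cO\to E)$. Positive
bundles with a basis of global sections form an open subscheme of a Quot
scheme, with tangent space $\Hom(\cR,E)$. The deformation in~(1) corresponds
to the map given near $o$ by $\sum w_j\otimes g_j\mapsto\sum g_j\dot w_j$. On
this chart $\bigwedge w_j$ trivializes~$\Ldet$, and changes of basis act on it
by the determinant. So a point of $\tilde T^*_{\Ldet}\Bun$ over $E$ is a
functional on $\Hom(\cR,E)$ whose pullback to $\End W=\Hom(W\otimes\cO,E)$ is
the trace. By Serre duality, it is a class in $H^1(\cR\otimes E^*)$ that maps
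to $\id_W\in\End W=H^1(W\otimes E^*)$.

For $j\ge-1$ let $\cH_j$ be the pushforward of $\cG_j$ to the second factor.
The higher direct images vanish by positivity. We have
$\cH_{-1}=\cR\otimes E^*$ and $\cH_0=W\otimes E^*$, and $H^0(\cH_0)=0$. The
long exact sequences for $\cH_{-1}\subset\cH_1$ and $\cH_0\subset\cH_1$ combine
to an exact sequence
\[
 0\to H^0(\cH_1/\cH_{-1})\to H^0(\cH_1/\cH_0)\oplus H^1(\cH_{-1})
 \to H^1(\cH_0).
\]
So the coboundary map is a bijection from $\omega^{1/2}$-connections to those
classes in $H^1(\cH_{-1})$ whose image in $H^1(\cH_0)$ is the coboundary
of~$\id_E$.

We compute the latter coboundary. Lift $\id_E$ to sections $G$ and $G_o$ of
$\cH_1$ over the affine curve $C\setminus o$ and over an affine neighborhood
of~$o$. For $s$ defined near $o$ put
\[
 \rho(s)=\Res_{t=o}(G_o-G)(\,\cdot\,,t)\,s(t)\in W .
\]
The class of the cocycle $G_o-G$ is the endomorphism $\rho|_W$. For $u\ne o$
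the term $G_o$ has no residue at~$o$, so $\rho$ is given by the formula
in~(1). If $s\in W$, the only other pole of $G(u,t)s(t)$ is at $t=u$, with
residue~$s(u)$. Hence $\rho|_W=\id_W$. The coboundary map therefore defines
the isomorphism $\iota$ over the positive locus. If we choose $G$ and $G_o$ to
lift a given connection, the Serre pairing of $G_o-G$ with a tangent vector
is~\eqref{eq:trace}. This proves~(1).

Next we check (2) for positive~$E$. The same $G$ serves as a kernel for
$E(p\cdot o)$. Choose a uniformizer $z$ at~$o$ and a frame $e_l$ of $E$
near~$o$. Complete the $w_j$ to a basis of $H^0(E(p\cdot o))$ by sections with
polar parts $z^{-i}e_l$, $1\le i\le p$, and deform these sections without
changing their polar parts. Their variations $\dot w$ are then sections of $E$
near~$o$. So $\rho(\dot w)\in W$, and they contribute nothing
to~\eqref{eq:trace}. Under the isomorphism
$\det H^0(E(p\cdot o))\cong\det W\otimes(\det E_o)^{\otimes p}$, the new basis
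corresponds to $\bigwedge w_j\otimes(\bigwedge e_l)^{\otimes p}$. This
proves~(2) for positive~$E$.

The operations in (2) are commuting automorphisms of $\Loc$ and of
$\tilde T^*_{\Ldet}\Bun$. They preserve positivity, and a power of any one of
them makes a given quasi-compact family positive. So $\iota$ extends uniquely
to an isomorphism over all of $\Bun$ that satisfies~(2).
\end{proof}

\subsection{Comparison of conventions}
This subsection is not used above. It shows that $\iota$ is the identification
$\iota_T$ of \cite[Appendix~A]{T}, so that Theorem~\ref{main} concerns the same
algebras as \cite[Theorem~1.1]{T}.

Both maps are defined in all ranks and respect direct sums. Both are affine,
with linear part given by Serre duality. The signs of the linear parts agree:
otherwise their average in rank one would be a connection on the theta bundle
of the Jacobian, and there is none. So $\iota-\iota_T$ assigns a Higgs field to
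each bundle that admits an $\omega^{1/2}$-connection, compatibly with
isomorphisms and direct sums. Using unipotent automorphisms of $E\oplus E'$,
we see that these Higgs fields commute with all homomorphisms $E\to E'$. Any
two such bundles are generated by maps from a single very negative line bundle
with an $\omega^{1/2}$-connection. Hence $\iota-\iota_T$ is multiplication by
one form $\nu\in H^0(C,\omega)$.

The map $\iota_T$ commutes with the involution $E\mapsto E^*$; this is how it
is normalized (see also \cite[\S5.6]{T}). The same holds for $\iota$ on the
locus $R\Gamma(E)=0$. Indeed, there $\id_E$ lifts to a unique global section
$G$ of~$\cG_1$, the Szeg\H o kernel, and the involution takes the Szeg\H o
kernel of $E$ to that of~$E^*$. For this $G$, the map $\rho$ kills all sections
of $E$ near~$o$. The computation in the proof of~(2) then shows that $\iota$
sends $G$ to the covector for which the canonical trivialization of $\Ldet$ is
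horizontal. This covector is also preserved by the involution. Since the
involution acts on scalar Higgs fields by~$-1$, we get $\nu=-\nu$, and so
$\iota=\iota_T$.

\end{document}
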